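# Balanced network bargaining by one linear program

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farczadi, Georgiou and Könemann proved that a network bargaining game with arbitrary capacities has a balanced solution if and only if it has a stable one, and that a balanced solution can then be computed in polynomial time. Their proof reduces both statements to the Kleinberg–Tardos theorem for unit capacities. We give a short direct proof. We write down one linear program of polynomial size whose feasible points give the stable solutions and whose optimal points are all balanced. The only outside facts used are that a feasible, bounded linear program attains its optimum and that linear programs can be solved in polynomial time.

## 1. The theorem

An instance consists of a finite simple graph $G=(V,E)$, weights $w_{uv}\ge 0$ on the edges, and integer capacities $c_u\ge 1$ on the vertices. (A vertex of capacity zero can neither sign nor offer a contract, and may be deleted.) A *$c$-matching* is a set $M\subseteq E$ in which every vertex $u$ has degree $d_M(u)\le c_u$. The vertex $u$ is *saturated* if $d_M(u)=c_u$.

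A *solution* $(M,z)$ consists of a $c$-matching $M$ and, for each $uv\in M$, shares $z_{uv},z_{vu}\ge0$ with $z_{uv}+z_{vu}=w_{uv}$. The share $z_{uv}$ goes to $u$. Edges outside $M$ pay nothing. The *price* $p_u$ and the *outside option* $\alpha_u$ of a vertex are

$$
p_u=\begin{cases}\min_{v:\,uv\in M} z_{uv}&\text{if $u$ is saturated,}\\ 0&\text{otherwise,}\end{cases}
\qquad
\alpha_u=\max\bigl(\{0\}\cup\{w_{uv}-p_v: uv\in E\setminus M\}\bigr).
$$

For $uv\in M$, the *surplus* of $u$ on this edge is $s_{uv}=z_{uv}-\alpha_u$.

The solution is *stable* if all surpluses are nonnegative and $\alpha_u=0$ for every unsaturated $u$. It is *balanced* if it is stable and $s_{uv}=s_{vu}$ for all $uv\in M$. These are the definitions of [6]. Reading them vertex by vertex, and using $p\ge0$, gives

$$
\text{stable}\iff \alpha_u\le p_u\ \text{ for all }u\in V\iff p_u+p_v\ge w_{uv}\ \text{ for all }uv\in E\setminus M. \tag{1}
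$$

We prove the main result of [6], stated there as Results 1 and 2.

**Theorem** (Farczadi, Georgiou and Könemann).

1. *An instance has a balanced solution if and only if it has a stable one.*
2. *There is a polynomial-time algorithm that, given an instance with rational weights and any maximum-weight $c$-matching $M$, computes a balanced solution $(M,z)$ whenever the instance has a balanced solution, and otherwise reports that none exists.*

## 2. Previous proofs and what is new

**Previous proofs.** The proof in [6] splits each vertex into copies to build an auxiliary unit-capacity instance. It shows that solutions, outside options, stability and balance correspond in the two instances. Both existence and the algorithm are then imported from the unit-capacity theorem, for which there are two established routes.

- Kleinberg and Tardos [9] solve a sequence of linear programs, each maximizing the least slack in the part of the graph not yet fixed. Each stage identifies a tight structure (an alternating path, alternating cycle, blossom or bicycle) and fixes the payoffs on it.
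- Bateni, Hajiaghayi, Immorlica and Mahini [2] identify balanced solutions with the intersection of the core and the prekernel of the matching game. Existence follows from Schmeidler's theory of the nucleolus [13]. Computation follows from the general algorithms of Faigle, Kern and Kuipers, which use either the ellipsoid method with a transfer scheme [4] or lexicographic optimization [5]. The identification fails for general capacities [6].

Local dynamics and fixed-point arguments [1, 3, 7] give existence, convergence and approximation results, some of them with capacities. They do not give an exact polynomial-time algorithm.

**What is new.** We show that, for arbitrary capacities, *every optimal solution of one explicit linear program is balanced*. The program has $O(|V|+|E|+|M|^2)$ variables and constraints, and its constraint matrix has entries in $\{0,\pm1\}$. To my knowledge, this formulation is new even for unit capacities.

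Existence and the algorithm therefore come from the same argument. The proof needs no auxiliary graph, alternating structures, cooperative game, fixed-point theorem or sequence of optimization problems. It proves the unit-capacity case along with the rest.

**Borrowed ideas.** Our objective adapts the potential of Azar, Birnbaum, Celis, Devanur and Peres [1]. For unit capacities, they give the $i$-th smallest slack the weight $2^{-i}$ and show that rebalancing an edge increases the total. They use this to prove convergence of a process that need not terminate. Our observation is that such a potential also works with capacities, and that it can be maximized exactly without running any process.

The underlying transfer argument goes back to Schmeidler [13]. Sorting surpluses rather than slacks is the idea of the lexicographic kernel (see [5]). Kohlberg [10] and Puerto and Perea [12] used ordered weights to express the nucleolus of a general game by a single linear program, of size at least exponential in the number of players. The linearization (3) below is that of Ogryczak and Tamir [11]. Lemma 3 is standard complementary slackness, as in [2]. Everything we need from these sources is proved below.

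## 3. The proof

Fix a $c$-matching $M$. Let $A$ be the set of ordered pairs $(u,v)$ with $uv\in M$, and let $N=|A|=2|M|$. For a solution $(M,z)$, sort the $N$ surpluses as $s_{(1)}\le\dots\le s_{(N)}$ and define

$$
\Phi(z)=\sum_{i=1}^N 2^{-i}s_{(i)} .
$$

We show that a stable solution maximizing $\Phi$ is balanced, and that this maximization is a linear program.

Let $S_k=s_{(1)}+\dots+s_{(k)}$. Put $\lambda_k=2^{-k-1}$ for $k<N$ and $\lambda_N=2^{-N}$, so that $\sum_{k=i}^N\lambda_k=2^{-i}$. For every ordering $a_1,\dots,a_N$ of $A$,

$$
\sum_{i=1}^N 2^{-i}s_{a_i}=\sum_{k=1}^N\lambda_k\,(s_{a_1}+\dots+s_{a_k})\ \ge\ \sum_{k=1}^N\lambda_kS_k=\Phi(z). \tag{2}
$$

### 3.1 Maximizers are balanced

**Lemma 1.** *If $(M,z)$ is stable but not balanced, there is a stable solution $(M,z')$ with $\Phi(z')>\Phi(z)$.*

*Proof.* Choose $uv\in M$ with $s_{uv}<s_{vu}$, and let $\varepsilon=(s_{vu}-s_{uv})/3$. Move $\varepsilon$ from $v$ to $u$ on this edge:

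$$
z'_{uv}=z_{uv}+\varepsilon,\qquad z'_{vu}=z_{vu}-\varepsilon .
$$

Leave all other shares unchanged, and use primes for quantities computed from $z'$. Since $\varepsilon\le s_{vu}$, we have $z'_{vu}\ge\alpha_v\ge0$, so $(M,z')$ is a solution.

Only the prices $p_u$ and $p_v$ can change, and only $p_v$ can fall. Because $uv\in M$, neither price occurs in the definition of $\alpha_u$ or $\alpha_v$. These two outside options are therefore unchanged, and

$$
s'_{uv}=s_{uv}+\varepsilon\ <\ s_{vu}-\varepsilon=s'_{vu}.
$$

*The new solution is stable.* We have $p'_v\ge\min(p_v,z'_{vu})\ge\alpha_v=\alpha'_v$. Hence the last condition in (1) still holds on the edges at $v$. It holds on all other edges because no other price has fallen.

*Every surplus that falls does so by at most $\varepsilon$, and its new value is at least $s'_{vu}$.* This is clear for $s_{vu}$. Any other surplus $s_{xy}$ can fall only if $\alpha_x$ rises, which must be caused by a fall in $p_v$. In that case $xv\in E\setminus M$, $p'_v=z'_{vu}\ge p_v-\varepsilon$, and $\alpha'_x=w_{xv}-z'_{vu}$. Thus $\alpha'_x\le\alpha_x+\varepsilon$. Moreover, since $z'_{xy}=z_{xy}\ge p_x$,

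$$
s'_{xy}\ \ge\ p_x-w_{xv}+z'_{vu}\ \ge\ z'_{vu}-\alpha_v\ =\ s'_{vu}.
$$

*The potential rises.* Order $A$ as $a_1,\dots,a_N$ by nondecreasing **new** surplus, and let $(u,v)=a_j$. Since $s'_{uv}<s'_{vu}$, every pair whose surplus fell comes after position $j$. Applying (2) to the old surpluses in this order gives

$$
\Phi(z')-\Phi(z)\ \ge\ \sum_{i=1}^N2^{-i}(s'_{a_i}-s_{a_i})\ \ge\ \varepsilon\Bigl(2^{-j}-\sum_{i=j+1}^N2^{-i}\Bigr)=2^{-N}\varepsilon>0. \qquad\square
$$

### 3.2 The linear program

Write $\xi^+=\max(\xi,0)$. For every real $t$ and every $k\in\{1,\dots,N\}$,

$$
kt-\sum_{a\in A}(t-s_a)^+\ \le\ kt-\sum_{i=1}^k\bigl(t-s_{(i)}\bigr)=S_k, \tag{3}
$$

with equality when $t=s_{(k)}$.

Let $\mathrm{LP}(M)$ be the following program in the variables $z,q,\beta,t,h$. The variables $q$ stand for prices and the variables $\beta$ for outside options.

$$
\begin{aligned}
\text{maximize}\quad&\sum_{k=1}^N\lambda_k\Bigl(k\,t_k-\sum_{(u,v)\in A}h_{k,uv}\Bigr)\\
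\text{subject to}\quad
&z_{uv}+z_{vu}=w_{uv},\quad q_u\le z_{uv} &&\text{for }(u,v)\in A,\\
&q_u=0&&\text{for unsaturated }u,\\
&0\le\beta_u\le q_u&&\text{for }u\in V,\\
&\beta_u\ge w_{uv}-q_v,\quad \beta_v\ge w_{uv}-q_u&&\text{for }uv\in E\setminus M,\\
&h_{k,uv}\ge0,\quad h_{k,uv}\ge t_k-z_{uv}+\beta_u&&\text{for }(u,v)\in A,\ 1\le k\le N.
\end{aligned}
$$

**Lemma 2.** *$\mathrm{LP}(M)$ is feasible if and only if there is a stable solution on $M$. In that case it attains its optimum, and $(M,z)$ is balanced at every optimal point.*

*Proof.* Given a stable solution $(M,z)$, set

$$
q=p,\qquad \beta=\alpha,\qquad t_k=s_{(k)},\qquad h_{k,uv}=(t_k-s_{uv})^+ .
$$

This point is feasible by (1). By the equality case of (3), its value is $\sum_k\lambda_kS_k=\Phi(z)$.

Conversely, take any feasible point. Since $z_{uv}\ge q_u\ge0$, the pair $(M,z)$ is a solution. Its prices satisfy $q\le p$, so its outside options satisfy $\alpha\le\beta$. Thus $\alpha\le\beta\le q\le p$, and $(M,z)$ is stable by (1). Also $h_{k,uv}\ge(t_k-s_{uv})^+$, so by (3) the value of the point is at most $\Phi(z)$.

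Since $\Phi(z)\le w(M)$, the objective is bounded above, so the optimum is attained whenever the program is feasible. By the two preceding paragraphs, the $z$ of any optimal point maximizes $\Phi$ among stable solutions on $M$. By Lemma 1 it is balanced. $\square$

### 3.3 Any maximum-weight matching will do

**Lemma 3.** *If the instance has a stable solution, then it has one on every maximum-weight $c$-matching $M$.*

*Proof.* Let $(M^*,z^*)$ be stable, with prices $p$, and put $r_{uv}=w_{uv}-p_u-p_v$ for $uv\in E$. Every $c$-matching $F$ satisfies

$$
w(F)=\sum_{e\in F}r_e+\sum_{u\in V}d_F(u)\,p_u\ \le\ \sum_{e\in E}r_e^++\sum_{u\in V}c_up_u .
$$

Equality holds exactly when $r\ge0$ on $F$, $r\le0$ on $E\setminus F$, and $p_u=0$ at every vertex not saturated by $F$.

These three conditions hold for $F=M^*$, by (1) and the definition of $p$. Since $w(M)\ge w(M^*)$, they also hold for $F=M$. Hence $z_{uv}=p_u+r_{uv}/2$, for $(u,v)\in A$, defines a solution on $M$ whose prices are at least $p$. As $r\le0$ on $E\setminus M$, this solution is stable by (1). $\square$

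### 3.4 Proof of the theorem

Balanced solutions are stable by definition. Conversely, if $(M,z)$ is stable, Lemma 2 gives a balanced solution on $M$. This proves part 1, for arbitrary real weights $w\ge0$.

For part 2, solve $\mathrm{LP}(M)$. The program has $O(|V|+|E|+|M|^2)$ variables and constraints. Its matrix entries are $0$ or $\pm1$, its right-hand sides are $0$ or edge weights, and its objective coefficients have $O(N)$ bits. It can therefore be solved exactly in polynomial time [8].

If the program is feasible, return $(M,z)$ from an optimal point. This solution is balanced by Lemma 2. If it is infeasible, Lemmas 2 and 3 show that the instance has no stable solution, and hence no balanced one. $\blacksquare$

## 4. Remarks

These remarks are not needed for the proof.

**Strongly polynomial time.** Tardos [14] showed that a rational linear program can be solved with a number of arithmetic operations polynomial in the encoding length of its constraint matrix alone, on numbers of polynomial size. Our matrix has entries in $\{0,\pm1\}$, so part 2 holds in strongly polynomial time.

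**Why the surpluses are sorted.** Take the path on four vertices with unit weights and capacities, and let $M$ consist of its two end edges. Suppose the inner vertices receive $x$ and $y$. The surpluses are then

$$
1-x,\qquad x+y-1,\qquad x+y-1,\qquad 1-y .
$$

Their plain sum is maximized at $x=y=1$, which is stable but not balanced. The only balanced point, and hence the maximizer of $\Phi$ among stable solutions, is $x=y=2/3$.

**The reduction of [6].** Its transfer theorem also follows quickly from (1). The auxiliary instance has $c_u$ copies of each vertex $u$, each of capacity one. Each edge of $M$ is placed, with its shares, on its own pair of copies. Each edge $uv\notin M$ is replaced by edges of weight $w_{uv}$ between all copies of $u$ and all copies of $v$.

The least price among the copies of $v$ is $p_v$, so every copy of $u$ has outside option $\alpha_u$. Stability in either instance therefore says that $\alpha_u\le p_u$ for all $u$, and the balance equations are identical. So a solution is stable, or balanced, exactly when its image is.
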